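# N=2 STRING TREES ARE NONZERO, AND ARE THOSE OF SELF-DUAL N=4 YANG-MILLS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

N=2 string tree amplitudes with more than three legs are usually taken to vanish. With the Feynman $i\epsilon$ they are nonzero for any number of legs, and at finite $\alpha'$ they equal the half-collinear amplitudes of self-dual Yang-Mills (open strings) or self-dual gravity (closed strings). The world-sheet integrand is a Jacobian, which makes the open-string amplitude the degree of a map. For spin-independent couplings, Lorentz covariance of these amplitudes alone requires N=4 (open) or N=8 (closed).

## 1. Background

The N=2 string was identified with self-dual gravity and Yang-Mills in 2+2 dimensions by Ooguri and Vafa and by Marcus [1]. Siegel [2] pointed out that its amplitudes are not Lorentz covariant as they stand. He restored covariance by assigning the states to a supermultiplet with spin-independent couplings, using the superspace form of the Leznov-Parkes action [3],

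$$\int d^4x\,d^N\theta\ \mathrm{tr}\left[\tfrac12V\Box V+\tfrac i3V(\partial^\alpha{}_{+'}V)(\partial_{\alpha+'}V)\right],\tag{1}$$

which is invariant only for N=4. At tree level the identification has rested on one nonzero amplitude: the 3-point functions agree, and the higher ones vanish for generic momenta in both the field theory and the string [4]. The same is true when world-sheet instantons are included [5].

The field theory side has now changed. Guevara, Lupsasca, Skinner, Strominger, and Weil [6,7] found that the higher trees are nonzero distributions. To state this, we write real null momenta as

$$p_{i\alpha\alpha'}=\kappa_{i\alpha}\lambda_{i\alpha'},\qquad(\lambda_{i+'},\lambda_{i-'})=(1,z_i),\qquad s_{ij}=(z_i-z_j)[ij],$$

where $[ij]=\det(\kappa_i,\kappa_j)$. For sets of legs, $s_I=\sum_{i<j\in I}s_{ij}$ and $[I,J]=\sum_{i\in I,j\in J}[ij]$. Throughout, the $\kappa$'s sum to zero and are *generic*: $[I,J]\ne0$ whenever $I$ and $J$ are disjoint, nonempty, and do not exhaust the legs. The $z$'s are restricted only by momentum conservation.

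Take leg $n$ as the root of a cubic tree graph $T$. Each of its $m=n-3$ internal lines is labeled by the set $I\subset\{1,\dots,n-1\}$ of legs feeding it. Each vertex merges two sets $L$ and $R$, with $L$ before $R$ in a planar graph. Up to constants, the color-ordered Feynman rules of (1) and the rules of its gravitational analog give

$$F^{YM}_n=\sum_{\text{planar }T}\frac{P_T}{\prod_{I\in T}(s_I+i\epsilon)},\qquad F^{GR}_n=\sum_{\text{all }T}\frac{P_T^2}{\prod_{I\in T}(s_I+i\epsilon)},\qquad P_T=\prod_{\text{vertices}}[L,R].\tag{2}$$

For $n>3$ these sums cancel if the $i\epsilon$ is dropped. Their limits as $\epsilon\to0^+$ are instead

$$F^{YM}_n\,\delta^4(\textstyle\sum p)\to A_n\,\delta_n,\qquad F^{GR}_n\,\delta^4(\sum p)\to M_n\,\delta_n,\tag{3}$$

$$\delta_n=(-2\pi i)^{n-3}\,\delta^2(\textstyle\sum\kappa)\displaystyle\prod_{i=2}^n\delta(z_i-z_1).$$

The support, where all the $z_i$ have a common value $z$, is called half-collinear. The coefficient $A_n(\kappa)$ is a piecewise constant integer, and $M_n(\kappa)$ is piecewise polynomial. These amplitudes have since been supersymmetrized [8], related to an index in matrix theory [9], and expressed through knot invariants [10].

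The string must therefore pass a new test at every $n$. If its higher trees really vanished, it would not be self-dual Yang-Mills. If they do not, they could still depend on $\alpha'$. In a covariant theory one can argue against such corrections because all Mandelstam invariants vanish on the support [9]. The manifest symmetry of the N=2 string, however, also allows $\alpha'(z_i+z_j)[ij]$, which does not vanish there. The massive poles of the Koba-Nielsen integrals might also leave delta functions of their own. In this paper we calculate the string amplitudes for all $n$ and show that the test is passed.

## 2. Results

We start from the usual zero-instanton superspace correlator [1],

$$K=\prod_{i\ne j}\left|x_i-x_j+\tfrac12\theta_i\bar\theta_i+\tfrac12\theta_j\bar\theta_j-\theta_i\bar\theta_j\right|^{\alpha'z_i[ij]}.\tag{4}$$

The superprojective group is fixed by $x_1=0$, $x_{n-1}=1$, $x_n=\infty$, and $\theta=\bar\theta=0$ for legs 1 and $n$. Leg $n$ then drops out of the product. The color-ordered disk amplitude and the sphere amplitude are

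$$\mathcal A_n=\frac1{\alpha'}\int_{0<x_2<\dots<x_{n-2}<1}d^mx\int\prod_{i=2}^{n-1}d^2\theta_i\ K,\qquad
\mathcal M_n=\frac1{\alpha'^{\,n-1}\pi^m}\int_{\mathbb C^m}d^{2m}x\int\prod_{i=2}^{n-1}d^4\theta_i\ K_{\rm left}K_{\rm right}.\tag{5}$$

Here $K_{\rm left}$ and $K_{\rm right}$ are the holomorphic and antiholomorphic versions of (4), and $d^2x=d\,\mathrm{Re}\,x\ d\,\mathrm{Im}\,x$. The constants normalize the couplings as in (2).

For real momenta these integrals need a definition, and we give every string propagator its $i\epsilon$ [11]. Let $\rho_I$ be a function that vanishes linearly when the points in $I$ collide and is positive elsewhere. Then $t_I=-\log\rho_I$ is the length of the corresponding strip or tube. Set $b=\alpha'$ for the disk and $b=2\alpha'$ for the sphere. We insert

$$\prod_I\rho_I^{\,b\nu},\tag{6}$$

integrate at large $\mathrm{Re}\,\nu$, continue to $\nu=i\epsilon$, and let $\epsilon\to0^+$. This is the prescription of [11] written as an analytic regularization [12]: it replaces $s_I$ by $s_I+i\epsilon$ in every pole, massless or massive. (We take the sign of $\epsilon$ as in (2); the other sign gives the complex conjugate.)

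The answer is expressed through the functions

$$y_i=-\sum_{j<n,\ j\ne i}[ij]\log|x_i-x_j|,\qquad Y_a=y_a-\frac{[an]}{c}\,y_{n-1},\qquad c=[n-1,n],\tag{7}$$

with $a=2,\dots,n-2$, so that $Y$ maps moduli space to $\mathbb R^m$. We also need the matrix

$$\Phi_{ij}=\frac{[ij]}{x_i-x_j}\ \ (i\ne j),\qquad\Phi_{ii}=-\sum_{j<n,\ j\neq i}\Phi_{ij},\qquad\Delta=\det(\Phi_{ij})_{2\le i,j\le n-1}.\tag{8}$$

Our main result is the following. *For all $n\ge3$, all $\alpha'>0$, and generic $\kappa$, the limit $\epsilon\to0^+$ exists as a distribution and is independent of the choice of the $\rho_I$. It is*

$$\mathcal A_n\,\delta^4(\textstyle\sum p)=z^{n-2}A_n\,\delta_n,\qquad\mathcal M_n\,\delta^4(\sum p)=z^{2n-4}M_n\,\delta_n,\tag{9}$$

*with the same $A_n$ and $M_n$ as in the field theory. On the world sheet these coefficients are*

$$A_n=\sum_{x:\ Y(x)=Y_*}\mathrm{sgn}\,\Delta(x),\qquad M_n=\frac1{(2\pi)^m|c|}\int_{\mathbb C^m}d^{2m}x\ |\Delta|^2f(Y).\tag{10}$$

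*The sum is over real ordered $x$, $Y_*$ is any regular value, and $f$ is any smooth function of compact support and unit integral.*

Thus $A_n$ is $\mathrm{sgn}(c)$ times the degree of $Y$. Neither amplitude vanishes at any $n$. We have $A_n=1$ whenever $[ij]>0$ for all $i<j<n$, and $M_n>0$ for all generic $\kappa$.

There is no conflict with [4]. The integrand times any $z_i-z_j$ is a total derivative, so $(z_i-z_j)\mathcal A_n=0$ even with the $i\epsilon$. That equation allows a delta function, and (9) gives its coefficient.

The powers of $z$ in (9) are external line factors. They record the complex structure used to define the string. Rotating it by the broken SL(2)$'$ shows that the open amplitude is the middle component of

$$\mathcal A_{\alpha'_1\dots\alpha'_{2n-4}}=\lambda_{\alpha'_1}\cdots\lambda_{\alpha'_{2n-4}}\,A_n\,\delta_n,\tag{11}$$

while the amplitude of (1) is the component with all indices $+'$. For $n=3$ this is Siegel's $\mathcal A_{\alpha'\beta'}$. In [5] the $2n-3$ instanton sectors are identified with the components of such a multiplet. With that identification, (11) gives all of them.

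We can now impose Lorentz covariance on the S-matrix, with no reference to an action. Line factors can make (9) covariant only if the helicities sum to $n-2$ (open) or $2n-4$ (closed). Suppose, as in [2], that every leg is the same N-extended superfield and the couplings are spin-independent. The amplitude is then multiplied by $\delta^N(\sum\eta_i)$, where $\eta$ is conjugate to the spacetime $\theta$. If the top helicity of the superfield is $h$, we find:

| | covariance at $n$ points | solution for all $n$ |
|---|---|---|
| open | $N-4=2n(h-1)$ | $h=1,\ N=4$ |
| closed | $N-8=2n(h-2)$ | $h=2,\ N=8$ |

The 3-point amplitude alone allows a family of solutions. Any one of the new amplitudes removes the ambiguity, fixing both the spin and the supersymmetry. The resulting superamplitudes are those of the self-dual field theories, as written in [8,9].

The calculation also covers the ordinary superstring. For $n-1$ gluons of positive helicity and one of negative helicity, with momenta in 2+2 dimensions, its integrand is again $\Delta$ times the Koba-Nielsen factor. Hence the single-minus gluon trees of type I strings, and likewise the graviton trees of type II strings, are $A_n\delta_n$ and $M_n\delta_n$ at finite $\alpha'$, up to the couplings. (Other superstring amplitudes were related to the N=2 string in [4].)

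We treat only pure open and pure closed string trees. Like [6,7], we do not consider possible terms concentrated on nongeneric $\kappa$. Like [2], we attach the $\eta$'s to the N=2 string by the rule of spin independence, and do not derive them from its world sheet.

Several ingredients are familiar from elsewhere. A change of variables whose Jacobian is the fermion determinant is a Nicolai map [13]. Determinants like $\Delta$, and their expansion in spanning trees, occur in MHV gravity [14]. For integer $\kappa$ the $y_i$ locate the boundary points of a rational curve in a toric surface, as studied by Kenyon and Okounkov and by Mikhalkin [15]. The sums (21) below are of the kind used there to count tropical curves.

## 3. Calculations

**The integrand.** We first do the $\theta$ integrals. Let $K'$ be $K$ with each $x_i$ shifted by $\frac12\theta_i\bar\theta_i$, so that

$$K=\prod_{i=2}^{n-1}\left(1-\tfrac12\theta_i\bar\theta_i\,\partial_i\right)K'.$$

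The distances in $K'$ are $x_i-x_j+\theta_i(\bar\theta_i-\bar\theta_j)$. Since $\theta_i^2=0$, their logarithms stop at first order, and

$$K'=K_0\exp\Big(\alpha'\sum_{i,j}z_i\,\bar\theta_j\Phi_{ij}\theta_i\Big),\qquad K_0=\prod_{i<j<n}|x_i-x_j|^{\alpha's_{ij}}.$$

With $\int d^2\theta\,\bar\theta\theta=1$ this gives

$$\int\prod d^2\theta_i\ K=\alpha'^{\,n-2}z_2\cdots z_{n-1}\,\Delta K_0+\sum_{i=2}^{n-1}\partial_i(B_iK_0).\tag{12}$$

The $B_i$ are polynomials in the momenta and the $1/(x_j-x_k)$, homogeneous of degree $-m$ in $x$. Since $p_n^2=0$, $K_0$ has degree zero. Euler's identity at $x_{n-1}=1$ then gives

$$\partial_{n-1}(B_{n-1}K_0)=-\sum_{a=2}^{n-2}\partial_a(x_aB_{n-1}K_0).$$

So all the $B$ terms are total derivatives on moduli space. On the sphere the same holds for each chiral half. We show below that total derivatives do not contribute.

As independent variables we take $z=z_1$ and $w_a=z_a-z_1$, for $a=2,\dots,n-2$. The equation $\sum z_i\kappa_i=0$ determines $z_{n-1}-z_1$ and $z_n-z_1$ as linear functions of $w$. In particular $c\,(z_{n-1}-z_1)=-\sum w_a[an]$. Therefore

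$$s_I=w\cdot v_I,\qquad(-2\pi i)^m|c|\,\delta^m(w)\,\delta^4(\textstyle\sum p)=\delta_n,\tag{13}$$

where the vectors $v_I\in\mathbb R^m$ depend only on $\kappa$. From $\log K_0=-\alpha'\sum_{i<n}z_iy_i$ and $\sum_{i<n}y_i=0$ we get

$$K_0=e^{-\alpha'w\cdot Y}.$$

On the disk $\Phi_{ij}=\partial y_i/\partial x_j$. The scaling operator $\sum x_j\partial_j$ takes $y_i$ to the constant $[in]$, so it annihilates the $Y_a$ and takes $y_{n-1}$ to $c$. In $\Delta$ we use row operations to replace $y_a$ by $Y_a$, and column operations to replace $\partial_{n-1}$ by the scaling operator. This gives

$$\Delta=c\,\det(\partial Y_a/\partial x_{a'}).\tag{14}$$

On the sphere (14) holds for the holomorphic functions $Y+i\varphi$ obtained by dropping the absolute values in (7). Hence $|\Delta|^2d^{2m}x=c^2\bigwedge_a(dY_a\wedge d\varphi_a)$.

Apart from total derivatives and the factor $z_2\cdots z_{n-1}$ (squared for the sphere), both amplitudes are now integrals of

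$$\Omega=b^mc\ e^{-b\,w\cdot Y}\,d^mY\wedge\beta,\qquad
\beta=\begin{cases}1&\text{disk}\\(-1)^{m(m-1)/2}\,c\,(2\pi)^{-m}\,d^m\varphi&\text{sphere.}\end{cases}\tag{15}$$

The form $\beta$ is closed and single-valued. For $n=3$ there is no integral, and (9) and (10) are immediate, so we now take $n\geq4$.

**The boundary of moduli space.** We use the standard compactification [16]. For the sphere it is a compact complex manifold whose boundary has normal crossings, with one component for each $I\subset\{1,\dots,n-1\}$ with $2\le|I|\le n-2$. Polar coordinates around these components turn it into a compact manifold with corners $X$. For the disk, $X$ is the closure of the ordered region (the associahedron), and the $I$ are intervals.

In both cases faces meet exactly when their labels are lines of a common cubic graph. The $m$ faces of a graph $T$ meet in a *corner*, which is a point for the disk and an $m$-torus for the sphere. The $\rho_I$ of (6) are smooth defining functions of the faces.

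Near any boundary point, each cross-ratio is a monomial in the normal coordinates times a nonvanishing analytic function. The Koba-Nielsen factor behaves as $\rho_I^{bs_I}$ at face $I$. It follows that

$$Y=Y^0+g,\qquad Y^0=\sum_Iv_I\,t_I,\qquad g\text{ smooth on }X.\tag{16}$$

We need the leading behavior of $\Delta$ at a corner $T$. For each vertex $I=L\cup R$, choose $l\in L$ and $r\in R$ and set $\xi_I=x_r-x_l$. These pairs form a spanning tree on $\{1,\dots,n-1\}$, so the change from $x_2,\dots,x_{n-1}$ to the $\xi$'s has Jacobian $\pm1$. Since $\Delta\,d^{n-2}x$ is scale invariant, we may fix $\xi=1$ at the root vertex instead of $x_{n-1}=1$.

Coordinates at the corner are then $q_I=\xi_I/\xi_{I^+}$, where $I^+$ is the next vertex toward the root. For any $i\in L$ and $j\in R$,

$$x_j-x_i=\xi_I\,(1+O(q)).$$

By the matrix-tree theorem,

$$\Delta=\sum_{\text{spanning trees on }\{1,\dots,n-1\}}\ \prod_{\text{edges }ij}\frac{[ij]}{x_j-x_i}.$$

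Multiply this by $\prod\xi_I$. A spanning tree with $e_J$ edges inside $J$ then carries the power $q_J^{|J|-1-e_J}$, and the exponent is never negative. All the exponents vanish exactly when, at each vertex of $T$, one edge joins $L$ to $R$. The sum over that edge gives $[L,R]$. Thus, as densities on the disk and up to orientation on the sphere,

$$\Delta\,d^mx=(P_T+O(q))\prod_{I\in T}\frac{dq_I}{q_I}.\tag{17}$$

Let $v_T$ be the matrix with columns $v_I$, $I\in T$. Comparing (17) with (14) and (16) gives

$$|c\,\det v_T|=|P_T|\ne0.\tag{18}$$

This is where we use that $\kappa$ is generic: *the $s_I$ of faces that meet are independent linear functions of $w$.*

**The limit $\epsilon\to0$.** Let $\rho=\prod\rho_I$. Call a form *admissible* if it equals $\rho^{-k}\prod\rho_I^{bs_I}$, for some integer $k$, times a form that is smooth on $X$ and in the momenta. The integrands (5), the form $\Omega$, and the primitives of the total derivatives in (12) are all admissible.

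Insert (6) in the integral of an admissible top form. A partition of unity reduces it to a finite sum of terms

$$\int G(\rho;w,\nu)\prod_{I\in S}\rho_I^{\,b(s_I+\nu)-k}\,d\rho_I.$$

Here $S$ is a set of faces that meet. The function $G$ is smooth, compactly supported in the $\rho_I\ge0$, and entire in $\nu$.

Keep $w$ in a bounded set and integrate by parts $\ell$ times in each $\rho_I$. For $\ell$ large the remaining integral is smooth in $w$ and holomorphic for $\mathrm{Re}\,\nu>-1$. It is multiplied by

$$\prod_{I\in S}\ \prod_{j=1}^{\ell}\frac1{b(s_I+\nu)-k+j}.$$

For each $I$ these poles are distinct. By partial fractions, the result at $\nu=i\epsilon$ is a finite sum of smooth functions of $(w,\epsilon)$ times

$$\prod_{I\in S}\frac1{s_I+\mu_I+i\epsilon},\qquad\mu_I\text{ real constants.}$$

By (18) these $s_I$ can be used as coordinates. The product therefore converges to a tensor product of one-variable distributions. So the limit exists, locally uniformly in $z$ and generic $\kappa$. We denote it by $\langle\ \cdot\ \rangle$.

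Changing $\rho_I$ to $\rho_Ie^{u_I}$ multiplies the integrand by $e^{b\nu\sum u_I}$. This can be absorbed in $G$ and equals 1 at $\nu=0$, so the limit is unchanged.

If $\sigma$ is admissible and of one degree less than the top, Stokes' theorem at large $\mathrm{Re}\,\nu$ gives

$$\int\rho^{b\nu}d\sigma=-b\nu\int\rho^{b\nu}\,d\log\rho\wedge\sigma.$$

This continues to $\nu=i\epsilon$. The integral on the right has a limit, since $d\log\rho\wedge\sigma$ is admissible, and its coefficient goes to zero. Hence $\langle d\sigma\rangle=0$.

This disposes of the $B$ terms in (12). It also shows that $w_a\langle\Omega\rangle=0$, since $w_a\Omega$ is exact by (15).

**Reduction to Feynman graphs.** We next remove $g$ from (16). Put $Y^r=Y^0+rg$ for $0\le r\le1$. For any smooth function $f$ on $\mathbb R^m$,

$$\frac\partial{\partial r}\big[f(Y^r)\,d^mY^r\wedge\beta\big]=d\Big[f(Y^r)\sum_{a=2}^{n-2}(-1)^a\,g_a\bigwedge_{a'\ne a}dY^r_{a'}\wedge\beta\Big].\tag{19}$$

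For $f=e^{-b\,w\cdot Y}$ the bracket on the right is admissible, and so is its integral over $r$. Therefore $Y$ may be replaced by $Y^0$ in $\langle\Omega\rangle$, with $\beta$ unchanged.

We are still free to choose the $\rho_I$. Start from defining functions $r_I$ that equal $|q_I|$ near each corner on face $I$, and put $\rho_I=\chi(r_I/r_0)$. Here $\chi$ is smooth and nondecreasing, equals its argument near 0, and equals 1 for arguments $\ge1$. Then $t_I=0$ outside the neighborhood $r_I\le r_0$.

For small $r_0$, compactness ensures that these neighborhoods meet only if their faces do. It also ensures that the $m$ neighborhoods of a graph meet only inside the coordinate patch of its corner. Thus

$$d^mY^0=\sum_T\det v_T\bigwedge_{I\in T}dt_I,$$

and on the support of the term $T$ all the other $t$'s vanish.

For any integrable function $H$ of the $t_I$, $I\in T$, we have

$$c\,\det v_T\int_XH\bigwedge_{I\in T}dt_I\wedge\beta=R_T\int_{t_I\geq0}H\,d^mt,\qquad R_T=\begin{cases}P_T&\text{disk}\\P_T^2&\text{sphere.}\end{cases}\tag{20}$$

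For the disk the coefficient, including its sign, is given by (17). For the sphere, $\varphi=-\sum v_I\arg q_I$ plus a single-valued function, which drops out of the integral over each torus $|q_I|=\text{const}$. The form on the left then becomes

$$H\,\frac{(c\det v_T)^2}{(2\pi)^m}\bigwedge_{I\in T}(-dt_I\wedge d\arg q_I).$$

Each factor is positively oriented, so (18) gives (20).

Taking $H=\prod e^{-b(s_I+\nu)t_I}$, we obtain

$$\langle\Omega\rangle=\lim_{\epsilon\to0^+}\sum_T\frac{R_T}{\prod_{I\in T}(s_I+i\epsilon)}.$$

These are the Feynman sums (2). Both $\alpha'$ and the massive poles have disappeared.

**The delta function and its coefficient.** For $f$ smooth and of compact support, consider

$$Q(f)=c\int f(Y)\,d^mY\wedge\beta.$$

By (18), $|Y^0|$ is at least a positive constant times the largest $t_I$, while $g$ is bounded. The maps $Y^r$ are therefore proper, uniformly in $r$, and Stokes' theorem applies without boundary terms.

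This has two consequences. First, if $\int f=0$ then $f\,d^mY$ has a compactly supported primitive on $\mathbb R^m$, so $Q(f)=0$. Hence $Q(f)=|c|\,C\int f$ for some constant $C$. By (14), $C$ is the first expression in (10) for the disk (take $f$ concentrated near $Y_*$), and the second for the sphere.

Second, by (19) we may evaluate $Q$ with $Y^0$. Let $\mathcal C_T$ be the cone spanned by the $v_I$, $I\in T$. Equations (20) and (18) give

$$Q(f)=|c|\sum_T\frac{R_T}{|P_T|}\int_{\mathcal C_T}f\,d^mY.$$

Comparing the two evaluations, for almost every $Y$,

$$\sum_{T:\ Y\in\mathcal C_T}\frac{R_T}{|P_T|}=C.\tag{21}$$

Now write each propagator as $-i\int_0^\infty d\tau_I\,e^{i\tau_I(s_I+i\epsilon)}$ and change variables to $Y=\sum\tau_Iv_I$. Each graph becomes the Fourier transform of its cone, and by (21)

$$\langle\Omega\rangle=(-i)^m|c|\sum_T\frac{R_T}{|P_T|}\int_{\mathcal C_T}e^{iw\cdot Y}d^mY=(-2\pi i)^m\,|c|\,C\,\delta^m(w).$$

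With (13) this identifies $C$ with the $A_n$ or $M_n$ of (3). On the support of $\delta^m(w)$ we have $z_2\cdots z_{n-1}=z^{n-2}$. This proves (9) and (10).

For the sphere every term of (21) is positive. Choosing $Y$ inside any given cone shows that $M_n\ge|P_T|>0$.

For the disk, suppose $[ij]>0$ for all $i<j<n$, as happens when $\kappa_1,\dots,\kappa_{n-1}$ are ordered by angle in a half-plane. Then every spanning tree contributes positively to $\Delta$. So $Y$ is a proper local diffeomorphism from a connected region to $\mathbb R^m$. It is therefore a diffeomorphism, and $A_n=1$.

**A check at four points.** Write $s=s_{12}$, $t=s_{23}$, $P_s=[12][34]$, and $P_t=[23][41]$. Then

$$cY=P_s\log x-P_t\log(1-x),\qquad cs=-P_sw,\qquad ct=P_tw.$$

Taking the $\rho$'s to be $x$ and $1-x$, the regulated integral of $\Omega$ is

$$\left(\frac{P_s}{s+i\epsilon}+\frac{P_t}{t+i\epsilon}\right)\frac{\Gamma(1+\alpha'(s+i\epsilon))\,\Gamma(1+\alpha'(t+i\epsilon))}{\Gamma(1+\alpha'(s+t+2i\epsilon))}.$$

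The principal values in the first factor cancel, which is the familiar vanishing. What remains is $-i\pi|c|\,(\mathrm{sgn}\,P_s+\mathrm{sgn}\,P_t)\,\delta(w)$. Thus $A_4=\frac12(\mathrm{sgn}\,P_s+\mathrm{sgn}\,P_t)$. This is visibly the degree of $cY$ on $0<x<1$, and it agrees with eq. (30) of [6].

**The ordinary superstring.** We use the N=1 superspace form of the gluon correlator [17], with one $\theta_i$ per leg and an auxiliary anticommuting $\vartheta_i$ multiplying each polarization. For $i<n$ we take $\varepsilon_{i\alpha\alpha'}=\kappa_{i\alpha}o_{\alpha'}$ with $o=(0,1)$. Then $\varepsilon_i\cdot\varepsilon_j=0$ and $\varepsilon_i\cdot p_j\propto[ij]$.

Fix $\theta_1=\theta_n=0$, send $x_n\to\infty$, and integrate over $\vartheta_n$. With constants absorbed into the $\vartheta$'s, the normalization, and $\gamma$, the correlator is

$$\sum_{i<n}\big(\vartheta_i\,\varepsilon_n\cdot\varepsilon_i+\gamma\,\theta_i\,\varepsilon_n\cdot p_i\big)\ \exp\Big(\sum_{i,j<n}\vartheta_i\Phi_{ij}\theta_j\Big)\prod_{i<j<n}|x_i-x_j-\theta_i\theta_j|^{\alpha's_{ij}}.$$

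The remaining integral needs $n-1$ $\vartheta$'s but only $n-2$ $\theta$'s. Only the $\varepsilon_n\cdot\varepsilon_i$ term supplies an excess $\vartheta$, so neither the $\gamma$ term nor the $\theta_i\theta_j$ terms contribute.

The result is $K_0$ times the determinant of the $(n-1)\times(n-1)$ matrix $\Phi$ with its first column replaced by $\varepsilon_n\cdot\varepsilon_i$. The other columns sum to zero. Adding all rows to the first therefore gives

$$K_0\,\Delta\ \varepsilon_n\cdot\sum_{i<n}\varepsilon_i.$$

The last sum is $-\kappa_no$, which is minus the positive-helicity polarization of leg $n$. Its product with the negative-helicity $\varepsilon_n$ is a nonzero constant. So the integrand is a constant times the disk form $\Omega$. The product of left and right copies gives the sphere form.

**Lorentz transformations.** The unprimed SL(2) is manifest. An element of SL(2)$'$ takes $(1,z)$ to $\omega\,(1,z')$, where $\omega$ and $\omega z'$ are linear in $\lambda$ and $dz'/dz=\omega^{-2}$. Restoring our normalization of $\lambda$ gives $\kappa'=\omega\kappa$ and $\eta'=\omega\eta$. A covariant amplitude with helicities $h_i$ must be multiplied by $\prod\omega_i^{2h_i}$.

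On the half-collinear support all the $\omega_i$ agree. Using (21) for the scaling of $A_n$ and $M_n$,

$$\delta_n\to\omega^{2n-4}\delta_n,\qquad A_n\to A_n,\qquad M_n\to\omega^{2n-4}M_n,\qquad\delta^N(\textstyle\sum\eta)\to\omega^N\delta^N(\sum\eta).$$

The open amplitude in the rotated frame is thus $(\omega z')^{n-2}\omega^{n-2}A_n\delta_n$, which is the rotated middle component of (11).

External line factors invariant under the unprimed SL(2) can depend only on the $z_i$. The transformations $z\to z+\text{const}$ have $\omega=1$, so these factors must cancel the power of $z$ in (9). The remaining transformations then require $2\sum h_i=2n-4$ for the disk and $2\sum h_i=4n-8$ for the sphere.

With the factor $\delta^N(\sum\eta)$ and identical superfields, these conditions become $2nh=2n-4+N$ and $2nh=4n-8+N$, as in the table.
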